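\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
Satriano proved that an fs log scheme which is log smooth over a field is the good moduli space of a canonical smooth log smooth Artin stack, and that the two agree over the smooth locus. We give a short proof, in every characteristic and for the same moduli stack. The charts that match a given chart of the base up to units form a torsor under a split torus. Its total space is a scheme with explicit equations, from which the theorem can be read off. The proof stays in the \'etale topology and uses neither Olsson's stacks nor flat descent of log structures.
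\end{abstract}

\title[A Short Proof of the Stacky Resolution Theorem]{A Short Proof of the Stacky Resolution Theorem for Log Smooth Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

For many purposes a singular variety can be replaced by a smooth stack whose construction involves no choices. For tame quotient singularities, such a stack was constructed by Vistoli \cite{vistoli} and is Deligne--Mumford. For a toric variety, it is the quotient stack attached to Cox's presentation \cite{coxring}. This stack has stabilizers of positive dimension when the fan is not simplicial, and the variety is recovered as its good moduli space in the sense of Alper \cite{alper}.

A toroidal embedding is toric only \'etale locally, so the stacks of its local models have to be assembled into one. Iwanari \cite{iwanari} did this in the simplicial case by means of a moduli problem in log geometry. Satriano \cite{sat} found the moduli problem that works in general, that of \emph{sliced resolutions} (Definition \ref{def:sliced}). Our purpose is to give a simpler proof of his result \cite[Thm 3.2]{sat}:

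\begin{maintheorem}
Give the spectrum of a field $k$ the trivial log structure. Let $X$ be a log smooth fs log scheme over $k$, and let $f:\XX\to X$ be its stack of sliced resolutions. Then
\begin{enumerate}
\item $\XX$ is an Artin stack, smooth and log smooth over $k$;
\item $f$ is a good moduli space morphism;
\item $f$ is an isomorphism over the smooth locus of $X$.
\end{enumerate}
\end{maintheorem}

The field is arbitrary, and the toroidal embedding $X$ need not be strict.

\subsection*{The idea of the proof}
Suppose $X$ has a chart by a toric sharp monoid $P$. The rays of the dual cone give a map $v:P\to\N^d$, and a sliced resolution $(T,\NN)\to X$ gives a map $h:P\to\NN$. The proof in \cite{sat} compares $\XX$ with $[\A^d/G]$, where $G$ is the Cartier dual of $\Z^d/P^{gp}$, and to do so it constructs charts $\epsilon:\N^d\to\NN$ with $\epsilon v=h$. This requires extracting roots of units. In positive characteristic such charts may exist only fppf locally (Example \ref{ex:roots}), and $G$ need not be smooth. That proof rests on an fppf lifting result for charts \cite[Prop 2.10]{sat}, on Olsson's fppf descent theorem for log structures \cite[Thm A.1]{olsson}, on his moduli description of toric quotient stacks \cite[Prop 5.20]{olsson}, and on the algebraicity of quotients by flat group schemes.

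We ask instead that $\epsilon v=h$ hold \emph{up to units}, and we keep the units as extra coordinates. Such charts exist \'etale locally, since one only has to lift the basis of a free monoid, and any two differ by a unique element of $\Gm^d$. A sliced resolution together with such a chart amounts to $d$ functions $z_i$ and a homomorphism $u:P^{gp}\to\Gm$ satisfying
\[
x^p=u(p)\,z^{v(p)}\qquad(p\in P),
\]
where the $x^p$ are the monomials on $X$. These equations define a smooth scheme $Y$, and $\XX=[Y/\Gm^d]$. None of the four results listed above is needed.

\subsection*{Relation to earlier work}
The moduli problem is Satriano's, as are the two combinatorial facts behind it: the map $v$ is compatible with passing to faces \cite[Prop 2.7]{sat}, and distinctness of the rays forces a labelling of the generators of $\ol{\NN}$ (see the proof of \cite[Prop 3.1]{sat}). We reprove both in Lemma \ref{l:rays}. The torsor of charts lifting a given map to $\ol{\NN}$ is a standard device, which goes back to Deligne and Faltings (see \cite[Complement 1]{kato}) and underlies Olsson's description of toric quotient stacks (\cite[\S5]{olsson}; see also \cite{mt}). That description is itself phrased modulo units. The unit $u$ plays the role of the trivializations in Cox's functor of a smooth toric variety \cite{coxfunctor}, and $Y$ is the spectrum of a divisorial algebra of the kind used in the theory of Cox rings \cite{adhl,wlod}. What we add is the observation that this torsor presents Satriano's stack directly, so that there is no second moduli problem to compare it with.

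Among later treatments, Geraschenko and Satriano \cite[\S5]{gs} construct canonical stacks over toric stacks by means of fans, while Abramovich and Quek \cite[\S3.1]{aq} use the toroidal case by appeal to \cite{sat}. We know of no earlier proof of the full theorem other than the original one.

\subsection*{Notation and prerequisites}
Log structures and stacks are taken in the \'etale topology. We write a log structure $\alpha:\NN\to\OO_T$ multiplicatively, and we write abstract monoids and $\ol{\NN}=\NN/\OO_T^*$ additively. A monoid $P$ is \emph{toric sharp} if it is fine and saturated and has no non-zero units; the group $P^{gp}$ is then free. A homomorphism $Q\to F$ is a \emph{face quotient} if it identifies $F$ with the quotient of $Q$ by a face.

A fine log structure $\NN$ is an $\OO_T^*$-torsor over $\ol{\NN}$. Consequently, for a fine monoid $Q$, a homomorphism $Q\to\Gamma(T,\NN)$ is a chart if and only if $Q\to\ol{\NN}_{\bar t}$ is a face quotient at every geometric point $\bar t$. Beyond such basics, we use two results from Kato's foundational paper.
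\begin{itemize}
\item[(K1)] If $\NN$ is fine and $\ol{\NN}_{\bar t}=\N^r$, then any lift $\N^r\to\NN_{\bar t}$ of the identity extends to a chart on an \'etale neighborhood of $\bar t$ \cite[Lemma 2.10]{kato}.
\item[(K2)] A fine log scheme $X$ is log smooth over $k$ if and only if, \'etale locally, it has a chart by a fine monoid $Q$ such that $X\to\Spec k[Q]$ is smooth and the torsion of $Q^{gp}$ has order invertible in $k$ \cite[Thm 3.5, Rmk 3.6]{kato}.
\end{itemize}

A quasi-compact and quasi-separated morphism $f:\XX\to X$ from an Artin stack is a \emph{good moduli space morphism} if $f_*$ is exact on quasi-coherent sheaves and $\OO_X\to f_*\OO_\XX$ is an isomorphism. This can be checked \'etale locally on $X$ \cite[Def 4.1, Prop 4.7]{alper}.

\section{Sliced Resolutions and Adapted Charts}
\label{sec:charts}

This section describes sliced resolutions in terms of charts. Let $P$ be a toric sharp monoid. Then $\Hom(P,\N)$ is the set of lattice points of a strictly convex cone, the dual cone of $P$. Let $R(P)=\{v_1,\dots,v_d\}$ be the set of primitive generators of its $d$ extremal rays, and put
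\[
v=(v_1,\dots,v_d):P\longrightarrow\N^d.
\]
We also write $v$ for the extension $P^{gp}\to\Z^d$. Since $P$ is saturated, duality for cones \cite[\S1.2]{fulton} gives
\begin{equation}
\label{eq:dual}
P=\{m\in P^{gp}\mid v(m)\in\N^d\}.
\end{equation}

\begin{definition}
\label{def:sliced}
A homomorphism $P\to F$ is \emph{extremal} if $F\cong\N^r$ for some $r\geq0$ and the $r$ coordinates $P\to\N$ are distinct elements of $R(P)$. A morphism $g:(T,\NN)\to(X,\MM_X)$ from a fine log scheme to an fs log scheme is a \emph{sliced resolution} if $\ol{\MM}_{X,g(\bar t)}\to\ol{\NN}_{\bar t}$ is extremal at every geometric point $\bar t$ of $T$.
\end{definition}

\begin{remark}
\label{rmk:agree}
This agrees with \cite[Defs 2.3, 2.4, 2.6]{sat}. There, the map on stalks is required to be a \emph{minimal free resolution} followed by a face quotient, and to send only $0$ to $0$. The last condition holds for every morphism of log schemes. A minimal free resolution is an initial object among the maps $w:P\to\N^d$ that are exact, meaning that \eqref{eq:dual} holds with $w$ in place of $v$. By duality, $w$ is exact if and only if its coordinates span the dual cone, that is, if and only if they are $n_1v_1,\dots,n_dv_d$ in some order, with integers $n_i\geq1$. Such a $w$ factors through $v$, and does so uniquely because the $v_i$ span distinct extremal rays. So $v$ is the minimal free resolution, and its composites with face quotients are the extremal maps.
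\end{remark}

\begin{lemma}
\label{l:rays}
Let $P$ and $v$ be as above.
\begin{enumerate}
\item If $P\to Q$ is a face quotient, then a homomorphism $Q\to F$ is extremal if and only if the composite $P\to F$ is.
\item A homomorphism $\varphi:P\to F$ is extremal if and only if $\varphi=\pi v$ for a face quotient $\pi:\N^d\to F$. Such a $\pi$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Q=P/P_0$, then $\Hom(Q,\N)$ consists of the elements of $\Hom(P,\N)$ that vanish on $P_0$. These are the lattice points of a face of the dual cone. The extremal rays of a face are those extremal rays of the cone that lie in it, so $R(Q)=R(P)\cap\Hom(Q,\N)$.

(2) The face quotients of $\N^d$ are the maps $\N^d\to\N^r$, $a\mapsto(a_{i_1},\dots,a_{i_r})$, with distinct indices $i_j$. The equation $\varphi=\pi v$ says that the $j$-th coordinate of $\varphi$ is $v_{i_j}$. This determines $i_j$, because the $v_i$ are distinct.
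\end{proof}

Now let $X$ be a log scheme with a chart $P\to\Gamma(X,\MM_X)$. For a morphism $(T,\NN)\to(X,\MM_X)$ with $\NN$ fine, let $h:P\to\Gamma(T,\NN)$ be the induced map.

\begin{definition}
\label{def:adapted}
A chart $\epsilon:\N^d\to\Gamma(T,\NN)$ is \emph{adapted} if $\bar\epsilon v=\bar h$ as maps $P\to\Gamma(T,\ol{\NN})$.
\end{definition}

The group $\Gm^d(T)$ acts on the set of adapted charts by $(\lambda\epsilon)(a)=\lambda^a\epsilon(a)$.

\begin{proposition}
\label{prop:torsor}
The morphism $(T,\NN)\to(X,\MM_X)$ is a sliced resolution if and only if it has an adapted chart \'etale locally on $T$. Any two adapted charts on $T$ differ by a unique element of $\Gm^d(T)$.
\end{proposition}

\begin{proof}
The map from $P$ to each stalk of $\ol{\MM}_X$ is a face quotient. By Lemma \ref{l:rays}, the morphism is therefore a sliced resolution if and only if, for each $\bar t$, there is a face quotient $\pi_{\bar t}:\N^d\to\ol{\NN}_{\bar t}$ with $\pi_{\bar t}v=\bar h_{\bar t}$. Moreover, $\pi_{\bar t}$ is unique.

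If $\epsilon$ is an adapted chart near $\bar t$, then $\bar\epsilon_{\bar t}$ is such a face quotient. This proves the ``if'' direction. By uniqueness, it also shows that two adapted charts induce the same map to $\ol{\NN}$. Their values on each basis vector of $\N^d$ therefore differ by a unique unit, which is the last assertion.

Conversely, suppose $\pi_{\bar t}$ exists. Lift the basis of $\ol{\NN}_{\bar t}=\N^r$ to $\NN_{\bar t}$. By (K1) this gives a chart $\N^r\to\NN$ near $\bar t$. Its composite $\epsilon$ with the face quotient $\pi_{\bar t}$ is again a chart. The equation $\bar\epsilon v=\bar h$ holds at $\bar t$, and hence near $\bar t$, since $P$ is finitely generated.
\end{proof}

The next example shows why we do not ask for $\epsilon v=h$.

\begin{example}
\label{ex:roots}
Let $k$ have characteristic $2$ and let $P\subset\N^2$ be generated by $(2,0)$, $(1,1)$ and $(0,2)$, so that $v$ is the inclusion. Give $T=\Spec k(s)$ the log structure with a chart $\epsilon:\N^2\to\NN$ whose basis vectors map to $0\in\OO_T$. The formulas
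\[
h(2,0)=s\,\epsilon(2,0),\qquad h(1,1)=\epsilon(1,1),\qquad h(0,2)=s^{-1}\epsilon(0,2)
\]
define a morphism $(T,\NN)\to\Spec k[P]$ for which $\epsilon$ is adapted. A chart $\epsilon'$ with $\epsilon'v=h$ would yield a square root of $s$, so there is none on any \'etale cover of $T$.
\end{example}

\section{Proof of the Stacky Resolution Theorem}
\label{sec:stack}

Let $X$ be an fs log scheme over $k$. For a morphism of schemes $g:T\to X$, let $\XX(T)$ be the groupoid of fine log structures $\NN$ on $T$ equipped with a map $g^*\MM_X\to\NN$ that makes $g$ a sliced resolution. Log structures are \'etale sheaves, and the conditions imposed on them are local and stable under pullback. Hence $\XX$ is a stack over $X$, and its formation commutes with strict base change on $X$. The log structures $\NN$ define a log structure on $\XX$, for which the projection $f:\XX\to X$ is a log morphism.

Suppose that $X$ has a chart by a toric sharp monoid $P$, and write $x^p$ for the monomials of $k[P]$ and for their pullbacks. Let $B=k[\N^d\oplus P^{gp}]$, with monomials $z^au^m$ for $a\in\N^d$ and $m\in P^{gp}$. Make $B$ a $\Z^d$-graded $k[P]$-algebra by
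\[
x^p\longmapsto z^{v(p)}u^p,\qquad \deg(z^au^m)=a-v(m),
\]
and set
\[
Y=X\times_{\Spec k[P]}\Spec B.
\]
For an $X$-scheme $T$, an element of $Y(T)$ is thus a pair $(z,u)$, with $z\in\Gamma(T,\OO_T)^d$ and $u\in\Hom(P^{gp},\Gamma(T,\OO_T^*))$, such that
\begin{equation}
\label{eq:Y}
x^p=u(p)\,z^{v(p)}\quad\text{for all }p\in P.
\end{equation}
The grading defines an action of $\Gm^d$ on $Y$ over $X$, in which $\lambda$ multiplies $z_i$ by $\lambda_i$ and $u(m)$ by $\lambda^{-v(m)}$.

\begin{proposition}
\label{prop:quotient}
There is an isomorphism $\XX\cong[Y/\Gm^d]$ over $X$. The pullback to $Y$ of the log structure of $\XX$ is associated to the map $\N^d\to\OO_Y$, $a\mapsto z^a$.
\end{proposition}

\begin{proof}
Fix $g:T\to X$. We classify the pairs $(\xi,\epsilon)$, where $\xi\in\XX(T)$ and $\epsilon$ is an adapted chart of $\xi$.

A log structure $\NN$ with a chart $\epsilon:\N^d\to\Gamma(T,\NN)$ is determined, up to unique isomorphism, by the functions $z_i=\alpha(\epsilon(e_i))$, and these may be arbitrary. Since $P$ is a chart for $g^*\MM_X$, a map $g^*\MM_X\to\NN$ is the same as a homomorphism $h:P\to\Gamma(T,\NN)$ with $\alpha(h(p))=x^p$. The chart $\epsilon$ is adapted if and only if
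\[
h(p)=u(p)\,\epsilon(v(p))
\]
for units $u(p)$, which are then unique and hence multiplicative in $p$. In terms of $u$, the condition $\alpha(h(p))=x^p$ is \eqref{eq:Y}. Every log morphism obtained in this way is a sliced resolution, by Proposition \ref{prop:torsor}. So the pairs $(\xi,\epsilon)$ are classified, up to unique isomorphism, by the points $y=(z,u)\in Y(T)$. Replacing $\epsilon$ by $\lambda\epsilon$ replaces $y$ by $\lambda y$.

Let $(\xi,\epsilon)$ and $(\xi',\epsilon')$ correspond to $y$ and $y'$. By Proposition \ref{prop:torsor}, an isomorphism $\xi\to\xi'$ carries $\lambda\epsilon$ to $\epsilon'$ for exactly one $\lambda\in\Gm^d(T)$. These isomorphisms thus correspond bijectively to the $\lambda$ with $\lambda y=y'$. We obtain a fully faithful functor from the action groupoid of $\Gm^d(T)$ on $Y(T)$ to $\XX(T)$, compatible with pullback in $T$. By Proposition \ref{prop:torsor} again, every object of $\XX$ lies \'etale locally in its essential image. Passing to the associated stack gives $[Y/\Gm^d]\cong\XX$. The assertion about log structures holds by construction.
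\end{proof}

\begin{theorem}
\label{thm:main}
If the fs log scheme $X$ is log smooth over $k$, then
\begin{enumerate}
\item $\XX$ is an Artin stack, smooth and log smooth over $k$;
\item $f:\XX\to X$ is a good moduli space morphism;
\item $f$ is an isomorphism over the smooth locus of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
All three assertions are \'etale local on $X$, so we work near a geometric point $\bar x$. Take a chart $Q$ as in (K2). After shrinking $X$, we may invert the elements of $Q$ that are units at $\bar x$, and we may assume that $X$ is affine. Then $P:=Q/Q^*=\ol{\MM}_{X,\bar x}$ is toric sharp. Since $P^{gp}$ is free, we have $Q\cong P\oplus Q^*$, and $\Spec k[Q^*]$ is smooth by the condition on torsion. So $P$ is a chart for which $X\to\Spec k[P]$ is smooth and sends $\bar x$ to the torus-fixed point. By Proposition \ref{prop:quotient}, $\XX=[Y/\Gm^d]$.

(1) As the quotient of a scheme by a torus, $\XX$ is an Artin stack with smooth cover $Y$. The composite
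\[
Y\longrightarrow\Spec B=\A^d\times\Spec k[P^{gp}]\longrightarrow\A^d
\]
is smooth, since the first arrow is a base change of $X\to\Spec k[P]$. It is strict for the standard log structure on $\A^d$, by Proposition \ref{prop:quotient}. Hence $Y$ is smooth and log smooth over $k$, and so is $\XX$.

(2) Write $X=\Spec A$, so that $Y=\Spec(A\otimes_{k[P]}B)$. The morphism $f$ is quasi-compact with affine diagonal. Quasi-coherent sheaves on $\XX$ are $\Z^d$-graded modules over $A\otimes_{k[P]}B$, and $f_*$ takes the part of degree zero, so it is exact. The monomials of degree zero in $B$ are the $z^{v(m)}u^m$ with $v(m)\in\N^d$. By \eqref{eq:dual} we get $B_0=k[P]$, and so $f_*\OO_\XX=\OO_X$.

(3) Suppose $X$ is smooth at $\bar x$. Then $\Spec k[P]$ is smooth at its torus-fixed point. The cotangent space there has a basis indexed by the irreducible elements of $P$, so $P$ is generated by $\rank P^{gp}$ elements and is free. Thus $v$ identifies $P$ with $\N^d$, and \eqref{eq:Y} reads $x_i=u_iz_i$ for $1\leq i\leq d$. Solving for the $z_i$ gives $Y=X\times\Gm^d$, with $\lambda$ acting by $u\mapsto\lambda^{-1}u$. Hence $[Y/\Gm^d]=X$.
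\end{proof}

We close by recovering some further properties of $\XX$ from \cite{sat}. We keep the notation of the proof.

\begin{remark}
\label{rmk:cox}
The homomorphism $\Gm^d\to\Spec k[P^{gp}]$ dual to $v$ is faithfully flat, and its kernel is the group $G$ of the introduction. Restricting to the locus $u=1$ therefore gives $[\Spec B/\Gm^d]\cong[\A^d/G]$, which is the presentation in \cite[Prop 3.1]{sat}.
\end{remark}

\begin{remark}
\label{rmk:small}
The morphism $f$ is an isomorphism outside a closed substack of $\XX$ of codimension at least $2$. Indeed, since $Y\to\A^d$ is smooth, it suffices to consider a geometric point $\bar y$ of $Y$ at which at most one $z_i$ vanishes. Let $P'$ be the stalk of $\ol{\MM}_X$ at its image. The map $P'\to\ol{\NN}_{\bar y}$ sends only $0$ to $0$. It is either the zero map or an element of $R(P')$, and the latter vanishes on a facet. So $P'$ is $0$ or $\N$. The first paragraph of the proof then shows that $\bar y$ lies over the smooth locus of $X$.
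\end{remark}

\begin{remark}
\label{rmk:weights}
Replace each $v_i$ by a positive integer multiple $b_iv_i$, where $b_i$ is attached to the corresponding boundary component of $X$. These elements are still distinct, satisfy \eqref{eq:dual}, and lie in the same faces of the dual cone as before. The proofs of (1) and (2) therefore apply unchanged to the stack of $(b_i)$-sliced resolutions. Where the log structure is trivial, we have $P=0$ and $Y=X$, so that stack is isomorphic to $X$ there. This is \cite[Thm 3.9]{sat}.
\end{remark}

\end{document}
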